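\documentclass[10pt,letterpaper]{article}

\usepackage[textwidth=30pc,textheight=51pc]{geometry}
\usepackage{times}
\usepackage{mathtools}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Zp}{\mathbb{Z}_{>0}}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short completeness proof for floor division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Przybocki recently showed that four axiom schemata, added to the laws of commutative monoids, yield every identity of the natural numbers with addition and floor division by constants. The original proof passes through a long equational derivation and a normal form theorem. We give a short, self-contained proof that needs neither. The new observation is that every model of the axioms has a partial order for which all of the operations are monotone. With this order available, completeness follows by summing two inequalities and inducting on the number of variables.
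\end{abstract}

\noindent\textbf{Keywords:} floor division, equational logic, completeness, ordered algebra

\section{Introduction} \label{sec-intro}

Here is an easy fact about a natural number $w$ and a positive integer $d$:
\begin{equation} \label{eq-mean}
    \floor*{\frac{\floor*{\frac{w}{d}} + \floor*{\frac{w+1}{d}}}{2}} = \floor*{\frac{w}{d}}.
\end{equation}
One might check it by going through the residues of $w$ modulo $d$, or by noting that the second inner quotient is at least the first and exceeds it by at most one. Neither argument is equational, since one uses cases and the other uses inequalities. Can every identity of this kind be obtained from a few basic ones, just by replacing equals with equals?

Przybocki~\cite[Theorem~1]{przybocki} proved that it can.

\begin{theorem}[Przybocki] \label{thm-main}
    An equation between terms built from variables, $0$, $1$, $+$, and the operations $\floor*{\bullet/d}$ for $d \in \Zp$ is valid in $\N$ if and only if it is derivable from the commutative monoid laws and the following schemata, in which $d,d_1,d_2$ range over $\Zp$:
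    \begin{align*}
        \tag{A1} \floor*{\frac{n}{d}} &\approx 0 \qquad (n \in [0,d-1]) \\
        \tag{A2} \floor*{\frac{x}{d}} + y &\approx \floor*{\frac{x + d \cdot y}{d}} \\
        \tag{A3} x &\approx \sum_{k=0}^{d-1} \floor*{\frac{x+k}{d}} \\
        \tag{A4} \floor*{\frac{\floor*{\frac{x}{d_1}}}{d_2}} &\approx \floor*{\frac{x}{d_1 \cdot d_2}}.
    \end{align*}
\end{theorem}

Our contribution is a simpler proof. The task is to show that an identity of $\N$ holds in an arbitrary model of the axioms. We cannot argue by residues there: in the model $\N \times \N$, whose constant $1$ is $(1,1)$, the element $(0,1)$ is neither even nor odd. However, we \emph{can} argue by inequalities. The proof has three steps.
\begin{enumerate}[label=(\roman*), itemsep=0pt]
    \item We derive \eqref{eq-mean} from the axioms (Proposition~\ref{prop-mean}).
    \item We order the model by declaring that $\floor{w/d} \le \floor{(w+1)/d}$ for all $w$ and $d$. The operations are monotone by A2 and A4, and \eqref{eq-mean} makes the order antisymmetric (Lemma~\ref{lem-order}).
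    \item We use the order to show that a term is determined by its slope in one variable and its values at finitely many numerals (Theorem~\ref{thm-expand}). This eliminates the variable.
\end{enumerate}

\subsection{Related work}

The only earlier proof of Theorem~\ref{thm-main} that we know of is the one in~\cite{przybocki}. It first derives a ``key identity'' for nested quotients, using a recursively defined family of auxiliary terms and a four-step induction on a denominator. It then reduces the nesting depth of a variable, and finally proves existence and uniqueness for a normal form defined by four conditions. That normal form is additional information, which we neither use nor reprove. We do take two ideas from~\cite{przybocki}. Our derivation of \eqref{eq-mean} exchanges the denominators $d$ and $d+1$ and then iterates, which is a small special case of the method of Proposition~7 and Lemma~10 there. Also, the formulas in our Proposition~\ref{prop-key} and Theorem~\ref{thm-expand} have the same shape as Propositions~9 and~12 there, which they generalize.

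Holroyd, Levine, and Winkler~\cite{abelian-gates} showed that the functions on $\N^m$ defined by these terms are the increasing ones that are the sum of a linear and a periodic function. They induct on the number of inputs and split functions into pieces using A3, a form of Hermite's identity~\cite{hermite}; they call this splitting \emph{meagerization}. Step~(iii) follows their strategy, and we claim no novelty for it over $\N$. What is new is step~(ii), which allows the strategy to be carried out in every model of the axioms.

In step~(ii), we use a binary operation to shorten cycles in a directed graph. Restrictions that operations place on the cycles of compatible digraphs are an established topic in universal algebra; see Gyenizse, Mar\'oti, and Z\'adori~\cite{digraphs} and the references there. Our argument does not rely on those results. The only theorem we use without proof is Birkhoff's, stated below.

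\section{Preliminaries} \label{sec-prelim}

\subsection{Notation}

We write $\N = \{0,1,2,\dots\}$ and $\Zp = \N \setminus \{0\}$, and $[m,n]$ denotes an interval of integers. For $n \in \N$, the expression $n \cdot x$ stands for a sum of $n$ copies of $x$, and the \emph{numeral} $n$ stands for $n \cdot 1$. A minus sign will only ever occur inside the name of a natural number, such as $d-1$. Writing a term as $t(x,\vec{z})$ means that its variables are among $x,\vec{z}$; they need not all occur.

\subsection{Equational logic}

We use $\approx$ for formal equations and $=$ for equality of elements. Birkhoff's completeness theorem~\cite{birkhoff} states that $s \approx t$ is derivable in equational logic from a set $E$ of equations if and only if it holds in every structure that satisfies $E$.

\subsection{Algebra}

A \emph{term} is always a term in the language of Theorem~\ref{thm-main}. A \emph{model} is a commutative monoid $(M,0,+)$ with an element $1$ and unary operations $\floor*{\bullet/d}$, for $d \in \Zp$, that satisfy A1--A4. We do not assume that addition in $M$ is cancellative.

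\section{Derived identities and inequalities} \label{sec-derived}

We first dispose of the easy half of Theorem~\ref{thm-main}.

\begin{theorem}[Soundness] \label{thm-sound}
    With its usual operations, $\N$ is a model.
\end{theorem}
\begin{proof}
    The monoid laws, A1, and A2 are clear. For A3, write $x = dq + r$ with $r \in [0,d-1]$. Then $r$ of the summands equal $q+1$ and the others equal $q$. For A4, a natural number $n$ is at most either side exactly when $d_1 d_2 n \le x$.
\end{proof}

For the rest of this section, fix an arbitrary model $M$.

\subsection{Basic identities}

By A2 and A1, every $x \in M$ satisfies
\begin{equation} \label{eq-exact}
    \floor*{\frac{d \cdot x + r}{d}} = x \qquad (r \in [0,d-1]).
\end{equation}
We need just one more identity before we can construct the order.

\begin{proposition} \label{prop-mean}
    Equation \eqref{eq-mean} holds for all $w \in M$ and $d \in \Zp$.
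\end{proposition}
\begin{proof}
    We first show that, for $v \in M$, $n \in \Zp$, and $e \in \{0,1\}$,
    \begin{equation} \label{eq-raise}
        q = \floor*{\frac{v}{n}} \quad \text{implies} \quad q = \floor*{\frac{v+e+q}{n+1}}.
    \end{equation}
    Put $u = (n+1) \cdot v + n \cdot e$. Then $\floor{u/n} = v+e+q$ by A2, and $\floor{u/(n+1)} = v$ by \eqref{eq-exact}. Division by $n$ and division by $n+1$ commute by A4, so
    \[
        \floor*{\frac{v+e+q}{n+1}}
        = \floor*{\frac{\floor*{\frac{u}{n}}}{n+1}}
        = \floor*{\frac{\floor*{\frac{u}{n+1}}}{n}}
        = \floor*{\frac{v}{n}} = q.
    \]

    Now start from $q = \floor{w/d}$ and apply \eqref{eq-raise} a total of $d$ times, once with $e=1$ and then with $e=0$. This gives the first equality in
    \[
        q = \floor*{\frac{w+1+d \cdot q}{2d}}
        = \floor*{\frac{\floor*{\frac{w+1+d \cdot q}{d}}}{2}}
        = \floor*{\frac{q + \floor*{\frac{w+1}{d}}}{2}},
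    \]
    and the other two are A4 and A2.
\end{proof}

\subsection{The order}

We make $M$ into a directed graph and compare elements by reachability.

\begin{definition} \label{def-order}
    For $x,y \in M$, write $x \to y$ if
    \[
        x = \floor*{\frac{w}{d}} \quad \text{and} \quad y = \floor*{\frac{w+1}{d}}
    \]
    for some $w \in M$ and $d \in \Zp$. Let $\le$ be the reflexive transitive closure of $\to$.
\end{definition}

In this notation, Proposition~\ref{prop-mean} says that
\begin{equation} \label{eq-tail}
    x \to y \quad \text{implies} \quad \floor*{\frac{x+y}{2}} = x.
\end{equation}

\begin{lemma} \label{lem-order}
    The relation $\le$ has the following properties.
    \begin{enumerate}[label=\textup{(\alph*)}, itemsep=0pt]
        \item Addition and each $\floor*{\bullet/n}$ are monotone, and $x \le x+1$ for all $x \in M$.
        \item If $x + n \le y + n$ for a numeral $n$, then $x \le y$.
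        \item The relation $\le$ is antisymmetric, and hence a partial order.
    \end{enumerate}
\end{lemma}
\begin{proof}
    (a) Suppose that $(w,d)$ witnesses $x \to y$. By A2, the pair $(w + d \cdot z, d)$ witnesses $x+z \to y+z$. By A4, the pair $(w,dn)$ witnesses $\floor{x/n} \to \floor{y/n}$. So translations and divisions preserve $\to$, and therefore $\le$. Finally, A3 with $d=1$ says that $\floor*{\bullet/1}$ is the identity map, so $(x,1)$ witnesses $x \to x+1$.

    (b) It is enough to treat $n=1$. If $x+1 \le y+1$, then (a) gives
    \[
        2 \cdot x + 1 \le x+y+1 \le 2 \cdot y + 1.
    \]
    Dividing by $2$ and using \eqref{eq-exact}, we get $x \le y$.

    (c) We show by induction on $n$ that if
    \[
        x \to y = y_0 \to y_1 \to \dots \to y_n = x,
    \]
    then $x = y$. There is nothing to prove for $n=0$. For $n>0$, consider the map
    \[
        \mu(z) = \floor*{\frac{y+z}{2}},
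    \]
    which preserves $\to$ by the proof of (a). Applying \eqref{eq-tail} to the edges $y \to y_1$ and $x \to y$ gives $\mu(y_1) = y$ and $\mu(x) = x$. Hence
    \[
        x \to y = \mu(y_1) \to \dots \to \mu(y_n) = x.
    \]
    This closed walk has one edge fewer, so $x=y$ by the induction hypothesis.

    Now if $a \le b \le a$, then every edge of a walk from $a$ to $b$ lies on a closed walk, and so has equal endpoints. Thus $a=b$.
\end{proof}

\subsection{The key identity}

The order lets us prove an equation by bounding one side from above and below.

\begin{proposition} \label{prop-key}
    Let $d \in \Zp$, and let $f \colon M \to M$ be a monotone map such that $f(x + d \cdot y) = f(x) + y$ for all $x,y \in M$. Then, for all $x \in M$,
    \[
        f(x) = \floor*{\frac{x+S}{d}}, \qquad \text{where } S = \sum_{k=0}^{d-1} f(k).
    \]
\end{proposition}
\begin{proof}
    By Lemma~\ref{lem-order}(a), each summand in A3 lies between the first and the last. So every $z \in M$ satisfies
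    \[
        d \cdot \floor*{\frac{z}{d}} \le z \le d \cdot \floor*{\frac{z+(d-1)}{d}}.
    \]
    Let $j,k \in \N$ satisfy $j+k = d-1$. Taking $z = x+1+j$ and adding $k$, we obtain
    \[
        k + d \cdot \floor*{\frac{x+1+j}{d}} \le x+d \le k + d \cdot \floor*{\frac{x+d+j}{d}}.
    \]
    Applying $f$ gives
    \[
        f(k) + \floor*{\frac{x+1+j}{d}} \le f(x)+1 \le f(k) + \floor*{\frac{x+d+j}{d}}.
    \]
    Now sum over the $d$ pairs $(j,k)$. By A3, the result is
    \[
        S + x + 1 \le d \cdot f(x) + d \le S + x + d.
    \]
    By Lemma~\ref{lem-order}(b), we may cancel $1$ from the first inequality and $d$ from the second, which leaves
    \[
        d \cdot f(x) \le x+S \le d \cdot f(x) + (d-1).
    \]
    Dividing by $d$ and using \eqref{eq-exact}, we get $f(x) \le \floor{(x+S)/d} \le f(x)$. Lemma~\ref{lem-order}(c) finishes the proof.
\end{proof}

The key identity of~\cite[Proposition~9]{przybocki} is the special case
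\[
    f(x) = \floor*{\frac{\sum_{i=1}^{n} \floor*{\frac{x+y_i}{d}}}{n}}.
\]
Because Proposition~\ref{prop-key} makes no assumption about how $f$ is written, we will be able to apply it without first rewriting terms into a special shape.

\section{Expansion and completeness} \label{sec-complete}

It remains to apply Proposition~\ref{prop-key} to terms, one variable at a time.

\subsection{Expanding a term}

\begin{definition}
    A pair $(d,c) \in \Zp \times \N$ is a \emph{period} of a term $t(x,\vec{z})$ if the equation
    \[
        t(x + d \cdot y, \vec{z}) \approx t(x,\vec{z}) + c \cdot y
    \]
    holds in every model, where $y$ is a new variable.
\end{definition}

If $(d,c)$ is a period of $t$, then so is $(nd,nc)$ for each $n \in \Zp$, as we see by substituting $n \cdot y$ for $y$.

\begin{lemma} \label{lem-period}
    Every term $t(x,\vec{z})$ has a period $(d,c)$, with $c>0$ if $x$ occurs in $t$.
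\end{lemma}
\begin{proof}
    We use induction on $t$. The term $x$ has period $(1,1)$, while the constants and the other variables have period $(1,0)$. Suppose that $t_1$ and $t_2$ have periods $(d_1,c_1)$ and $(d_2,c_2)$. Then $t_1+t_2$ has period $(d_1 d_2,\, c_1 d_2 + c_2 d_1)$. Also, since $t_1$ has period $(nd_1,nc_1)$, A2 shows that $\floor{t_1/n}$ has period $(nd_1,c_1)$. In each case, the second entry is positive if $x$ occurs in the term.
\end{proof}

A period and finitely many substitution instances are enough to recover the term.

\begin{theorem} \label{thm-expand}
    If $t(x,\vec{z})$ has a period $(d,c)$ with $c>0$, then every model satisfies
    \begin{equation} \label{eq-expand}
        t(x,\vec{z}) \approx \sum_{i=0}^{c-1} \floor*{\frac{x + \sum_{k=0}^{d-1} \floor*{\frac{t(k,\vec{z})+i}{c}}}{d}}.
    \end{equation}
\end{theorem}
\begin{proof}
    Fix a model $M$ and values in $M$ for $\vec{z}$. By A3,
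    \[
        t(x,\vec{z}) = \sum_{i=0}^{c-1} f_i(x), \qquad \text{where } f_i(x) = \floor*{\frac{t(x,\vec{z})+i}{c}}.
    \]
    Each $f_i$ is monotone by Lemma~\ref{lem-order}(a). Since $(d,c)$ is a period of $t$, A2 gives $f_i(x + d \cdot y) = f_i(x) + y$. Now apply Proposition~\ref{prop-key} to each $f_i$.
\end{proof}

\subsection{Completeness}

\begin{corollary}[Completeness] \label{cor-complete}
    An equation $s \approx t$ that is valid in $\N$ holds in every model.
\end{corollary}
\begin{proof}
    We use induction on the number of variables occurring in the equation. By \eqref{eq-exact}, division of numerals in a model agrees with division in $\N$, and the same is true of addition. So a term without variables is equal, in every model, to the numeral of its value in $\N$. This settles the case of no variables.

    Otherwise, let $x,\vec{z}$ be the variables that occur, and assume by symmetry that $x$ occurs in $s$. By Lemma~\ref{lem-period} and rescaling, $s$ and $t$ have periods $(d,c)$ and $(d,c')$ with the same $d$ and with $c>0$. Since $\N$ is a model, we can compute there that $c'=c$:
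    \[
        s(0,\vec{0}) + c = s(d,\vec{0}) = t(d,\vec{0}) = t(0,\vec{0}) + c' = s(0,\vec{0}) + c'.
    \]
    For each $k \in [0,d-1]$, the equation $s(k,\vec{z}) \approx t(k,\vec{z})$ is valid in $\N$ and has fewer variables, so it holds in every model. Therefore the right-hand sides of \eqref{eq-expand} for $s$ and for $t$ agree in every model, and by Theorem~\ref{thm-expand} so do $s$ and $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
    By Theorem~\ref{thm-sound} and Corollary~\ref{cor-complete}, the equations valid in $\N$ are exactly those that hold in every model. By Birkhoff's theorem, these are exactly the equations derivable from the axioms.
\end{proof}

\end{document}
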